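\documentclass[11pt]{article}
\usepackage{amscd, amsmath, amssymb}

\title{Stacks whose \'etale atlases are all schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\git{/\!\!/}
\def\arrow{\rightarrow}
\def\qed{\ QED \vspace{0.15in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

{\bf Abstract. }If the coarse moduli space of a separated Deligne-Mumford
stack is a scheme, then so is every separated \'etale atlas of the stack.
We show that the converse is false, which answers a question raised in 2014.
It fails for smooth proper quotient stacks of every dimension at least 3,
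and even for orbifolds. The proof rests on a criterion, in terms of
one-parameter subgroups, for all atlases of a quotient stack to be
quasi-affine. We also show that the converse becomes true if atlases
are replaced by finite covers. (Mathematics Subject Classification:
Primary 14A20, Secondary 14L24, 14L30.)

\section{Introduction}

There are two standard ways to pass from a separated Deligne-Mumford stack
$X$ to a space without stabilizer groups. One can map $X$ to its coarse
moduli space $M$, or one can choose an atlas, that is, an algebraic space
$V$ with an \'etale surjection $V\arrow X$. An atlas is quasi-finite over
$M$. So if $M$ is a scheme, every separated atlas is a scheme
(\cite{Knutson}, II.6.16). When $X$ is an algebraic space the converse is
obvious, since $X$ is an atlas of itself. Whether the converse holds for
stacks was asked in 2014, specifically for quotients of smooth
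quasi-projective varieties by reductive groups \cite{MO}. The author of the
question expected a negative answer, but no example has been known.
The difficulty is that one has to control all atlases of a given stack.
We give a way to do that, and use it to answer the question.

All schemes, algebraic spaces and stacks in this paper are of finite type
over $\C$, varieties are separated and irreducible, and {\it atlases are
separated.} An orbifold is a smooth separated Deligne-Mumford stack whose
generic stabilizer is trivial. Our main results are:

\begin{theorem}
\label{main}
For every $n\geq 3$, there is a smooth proper Deligne-Mumford stack $X$ of
dimension $n$ with the following properties.

(1) $X$ is the quotient stack of a smooth quasi-projective variety by
the reductive group $O(2)$.

(2) Every atlas of $X$ is a quasi-projective scheme.

(3) The coarse moduli space of $X$ is not a scheme.

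For $n\geq 8$, we can take $X$ to be an orbifold.
\end{theorem}

\begin{theorem}
\label{criterion}
Let a reductive group $G$, not necessarily connected, act on a smooth
variety $Y$ with a good quotient $Y\arrow B$, where $B$ is a variety.
Let $U\subset Y$ be a $G$-invariant open subset with the following property.

$(*)$ If $u\in U$, and $\lambda:G_m\arrow G$ is a nontrivial one-parameter
subgroup such that $\lim_{t\arrow 0}\lambda(t)u$ exists in $Y$, then $u$ is
fixed by some nontrivial element of $\lambda(G_m)$.

Then every separated algebraic space which is \'etale over the stack $[U/G]$
is quasi-affine over $B$. In particular, it is a scheme.
\end{theorem}

Informally, Theorem \ref{criterion} says that an atlas can get rid of the
stabilizer groups in $(*)$ only by acquiring many regular functions.
The coarse moduli space need not have such functions. Notice that $U$ is not
required to be the stable locus for any linearization. That freedom is what
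allows the coarse moduli space in Theorem \ref{main} to be a non-scheme.

{\bf Remarks. }(1) Separatedness of atlases is implicit in the question.
Even the affine line has a non-separated \'etale cover which is not a scheme
(\cite{Knutson}, Introduction). The finite type assumption, on the other
hand, is harmless for the question, since an algebraic space is a scheme
if all its quasi-compact open subspaces are.

(2) The coarse moduli spaces in our proof of Theorem \ref{main} have
quotient singularities, but singularities are not the cause of the phenomenon.
In section \ref{examples} we give a $\mu_3$-gerbe over a smooth separated
3-dimensional algebraic space $M$, with $M$ not a scheme, such that every
atlas of the gerbe is quasi-affine.

The bound $n\geq 3$ in Theorem \ref{main} is optimal: a smooth separated
Deligne-Mumford stack of dimension at most 2 always has a quasi-projective
coarse moduli space. This is well known, and we recall the argument in
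section \ref{history}.

In contrast to \'etale covers, finite covers do detect whether the coarse
moduli space is a scheme:

\begin{proposition}
\label{finite}
Let $X$ be a normal separated Deligne-Mumford stack. The coarse moduli
space of $X$ is a scheme if and only if every algebraic space with a finite
surjective morphism to $X$ is a scheme.
\end{proposition}

The covers used in the proof of Proposition \ref{finite} are in general
not flat. This leaves an intermediate case, which we have not settled.

{\bf Question. }Let $X$ be a smooth separated Deligne-Mumford stack. Suppose
that every separated algebraic space which is quasi-finite and flat over
$X$ is a scheme. Is the coarse moduli space of $X$ a scheme?

\tableofcontents

\section{History of the problem and of the methods}
\label{history}

By Keel and Mori, a separated Deligne-Mumford stack has a coarse moduli
space, which is a separated algebraic space \cite{KM}. Deciding whether that
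space is a scheme is a different matter. The standard example of a smooth
proper algebraic space which is not a scheme is due to Hironaka
(\cite{Knutson}, Introduction). One starts with a smooth complete
threefold containing two curves whose sum is numerically trivial, and
divides by a free involution which exchanges them. Such spaces also
come up in invariant theory. Bia\l ynicki-Birula and Sommese described the
open subsets of a projective $G_m$-variety which have a complete
geometric quotient, including those not given by a linearization \cite{BBS}.
Bia\l ynicki-Birula and \'Swi\c{e}cicka found quotients by $SL(2)$ which are
not schemes, using open subsets invariant under the normalizer of a maximal
torus \cite{BBSw}. The construction in section \ref{nonscheme} is
of the same kind, and its mechanism is Hironaka's. What is new is the
effect of the stabilizer groups on the atlases.

Some stabilizer groups are certainly needed. The points with trivial
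stabilizer form an open subspace of $X$, which is also open in the coarse
moduli space $M$ and is part of an atlas. So, if all atlases are schemes,
then the stabilizer must be nontrivial at every point of $M$ which has no
affine neighborhood.

We control the atlases by means of a strong form of the Zariski-Nagata
theorem on purity of the branch locus. The classical theorem says that the
ramification locus has pure codimension 1. The strong form, which goes back
to a question in EGA (\cite{EGA}, 21.12.14), says that its complement is
relatively affine. We use the following version (\cite{Stacks}, Tag 0ECD,
in the section ``Affineness of complement of ramification locus'').

\begin{theorem}
\label{purity}
Let $Y$ be an excellent regular scheme over a field, and let $Z\arrow Y$ be
a morphism of finite type with $Z$ normal. Let $W\subset Z$ be the largest
open subscheme which is \'etale over $Y$. Then the inclusion $W\arrow Z$ is an
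affine morphism.
\end{theorem}

We only need the case where $Y$ is a smooth complex variety and every
component of $Z$ is finite and surjective over $Y$. The point is to apply
the theorem over the whole variety $Y$ of Theorem \ref{criterion}, although
the atlas lives over the open subset $U$ only.

Finally, here is why there is no example in dimension at most 2. Normal
separated algebraic spaces of dimension at most 1 are quasi-projective.
So let $M$ be a separated algebraic surface with quotient singularities,
possibly only an algebraic space. Compactify $M$ \cite{CLO}, normalize, and
resolve the singular points outside $M$. This gives a proper
$\Q$-factorial algebraic space $\overline{M}$. A resolution
$\pi:S\arrow \overline{M}$ is a smooth proper surface, hence projective
(\cite{Knutson}, V.4). If $H$ is ample on $S$, then $\pi^*\pi_*H=H+E$ with
$E$ effective and exceptional. So $\pi_*H$ has positive self-intersection
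and positive degree on every curve. It is ample by the Nakai-Moishezon
criterion for algebraic spaces (\cite{Kollar}, 3.11).

\section{From an atlas to an affine scheme: proof of Theorem \ref{criterion}}
\label{envelope}

An atlas of $[U/G]$ has a principal $G$-bundle over it which is \'etale over
$U$. We first enlarge the total space of that bundle to a scheme which is
affine over $Y$ and still \'etale.

\begin{lemma}
\label{enlarge}
Let a linear algebraic group $G$ act on a smooth variety $Y$. Let $E$ be a
separated algebraic space with an action of $G$ and an equivariant \'etale
morphism to $Y$. Then there is a $G$-equivariant factorization
$E\arrow W\arrow Y$, where $E\arrow W$ is an open immersion and
$W\arrow Y$ is affine and \'etale.
\end{lemma}

{\bf Proof. }Since $E$ is separated and quasi-finite over $Y$, it is a
scheme (\cite{Knutson}, II.6.16). It is smooth, and each of its components
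dominates $Y$. Let $Z$ be the normalization of $Y$ in $E$, that is, the
disjoint union of the normalizations of $Y$ in the function fields of the
components of $E$. Then $Z$ is normal and finite over $Y$, and
$E\arrow Z$ is an open immersion by Zariski's main theorem. Normalization
commutes with smooth base change. Applying this to the action and the
projection $G\times Y\arrow Y$, we see that the action of $G$ on $E$ extends
to $Z$, compatibly with the action on $Y$.

Let $W\subset Z$ be the \'etale locus of $Z\arrow Y$. It is a $G$-invariant
open subset containing $E$. By Theorem \ref{purity}, $W$ is affine over $Z$,
and hence over $Y$. \qed

An equivariant \'etale morphism can make stabilizer groups smaller. The next
lemma shows that it cannot remove the part of a stabilizer group which lies
in a one-parameter subgroup having a limit upstairs.

\begin{lemma}
\label{lift}
Let $f:W\arrow Y$ be a $G_m$-equivariant \'etale morphism of separated
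schemes. Let $w\in W$ be a closed point such that $\lim_{t\arrow 0}tw$ exists in
$W$. Then every element of $G_m$ which fixes $f(w)$ also fixes $w$.
\end{lemma}

{\bf Proof. }Let $c:A^1\arrow W$ be the morphism with $c(t)=tw$ for
$t\neq 0$. Suppose that $\zeta\in G_m$ fixes $f(w)$, and define
$c'(t)=c(\zeta t)$. Then $fc$ and $fc'$ agree on $G_m$, hence on $A^1$.
Since $f$ is separated and \'etale, its diagonal is an open and closed
immersion. So the locus where $c=c'$ is open and closed in $A^1$. It
contains $0$, and therefore it contains $1$. That is, $\zeta w=w$. \qed

We now prove Theorem \ref{criterion}. Let $V$ be a separated algebraic space
with an \'etale morphism to $[U/G]$. Being quasi-affine over $B$ is a local
property on $B$, and condition $(*)$ is inherited by the inverse image of an
open subset of $B$. So we can assume that $B$ is affine. Then $Y$ is affine,
since a good quotient is an affine morphism. Define $E$ as the pullback:
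$$\begin{CD}
E @>>> U\\
@VVV @VVV\\
V @>>> [U/G].
\end{CD}$$
Thus $E$ is a principal $G$-bundle over the separated algebraic space $V$.
In particular, $E$ is separated and all stabilizer groups in $E$ are trivial.
Also, $E$ is \'etale over $U$, hence over $Y$. By Lemma \ref{enlarge}, $E$ is
a $G$-invariant open subset of a smooth affine $G$-scheme $W$ with an
equivariant \'etale morphism $f:W\arrow Y$.

We claim that the orbit of every closed point $w\in E$ is closed in $W$.
Suppose not. The Hilbert-Mumford criterion for affine varieties
(\cite{Birkes}, Theorem 4.2) then gives a one-parameter subgroup $\lambda$
of $G$ such that $\lim_{t\arrow 0}\lambda(t)w$ exists in $W$ and lies outside
the orbit of $w$. In particular, $\lambda$ is nontrivial. The point $u=f(w)$
lies in $U$, and $\lim_{t\arrow 0}\lambda(t)u$ exists in $Y$. By $(*)$, some
element $\lambda(\zeta)\neq 1$ fixes $u$. By Lemma \ref{lift}, applied to the
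action of $G_m$ through $\lambda$, the element $\lambda(\zeta)$ fixes $w$.
This contradicts the fact that $w$ has trivial stabilizer, and so the claim
holds.

Thus $E$ is contained in the stable locus $W^s$, the set of points whose
orbit is closed and whose stabilizer is finite. Let
$\pi:W\arrow W\git G=\Spec O(W)^G$ be the quotient morphism. By geometric
invariant theory, $\pi(W^s)$ is open, its inverse image is $W^s$, and
$W^s\arrow\pi(W^s)$ is a geometric quotient (\cite{GIT}, Theorem 1.10).
Since $E$ is an invariant open subset of $W^s$, it is the inverse image of
an open subset $V'$ of $W\git G$. The orbits in $E$ are closed and have
trivial stabilizers, and so $E\arrow V'$ is a principal $G$-bundle by Luna's
slice theorem \cite{Luna}. Therefore
$$V\cong [E/G]\cong V'.$$
So $V$ is an open subscheme of the affine scheme $W\git G$.
Theorem \ref{criterion} is proved. \qed

\section{From two fixed points to a space which is not a scheme}
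\label{nonscheme}

In this section we describe a class of quotient stacks to which Theorem
\ref{criterion} applies. The examples come in the next section.

Let $G$ be an algebraic group whose identity component is $G_m$ and has
index 2, such that the other component acts on $G_m$ by inversion. Then $G$
is reductive, and $G_m$ is its commutator subgroup. So every character of $G$
is trivial on $G_m$. Let $G$ act on a smooth quasi-projective variety $Y$.
We make two assumptions.

(a) There is a good quotient $q:Y\arrow \widetilde{B}$ by $G_m$, with
$\widetilde{B}$ quasi-projective.

(b) The group $G_m$ has exactly two fixed points $p$ and $p'$ in $Y$, and
they are exchanged by the other component of $G$.

By (a), $B=\widetilde{B}/(\Z/2)$ is a quasi-projective variety, and
$Y\arrow B$ is a good quotient by $G$. For $z=p$ or $p'$, write
$$A^+(z)=\{ y\in Y: \lim_{t\arrow 0}ty=z\},\qquad
A^-(z)=\{ y\in Y: \lim_{t\arrow \infty}ty=z\}.$$
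These subsets lie in the fiber of $q$ through $z$. The points $p$ and $p'$
are in different fibers, since they are distinct closed orbits.

The inverse image of an affine open subset of $\widetilde{B}$ is
$\Spec R$ for a $\Z$-graded ring $R$, where $R_d$ consists of the functions
with $h(ty)=t^dh(y)$. A point of $\Spec R$ has a limit as $t\arrow\infty$ if
and only if all functions of positive degree vanish at that point. The same
goes for $t\arrow 0$ and functions of negative degree. It follows that the
four subsets $A^{\pm}(p)$ and $A^{\pm}(p')$ are closed in $Y$. By
Bia\l ynicki-Birula \cite{BB}, $A^+(p)$ is $G_m$-equivariantly isomorphic
to the part of the tangent space $T_pY$ of positive weight.

The other component of $G$ exchanges $A^{\pm}(p)$ with $A^{\mp}(p')$.
Therefore
$$U=Y-\big( A^-(p)\cup A^+(p')\big)$$
is a $G$-invariant open subset of $Y$. Let $X=[U/G]$.

\begin{lemma}
\label{two}
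Assume (a) and (b).

(1) $X$ is a smooth Deligne-Mumford stack which is proper over $B$.

(2) Suppose that the positive weights of $G_m$ on $T_pY$ are all divisible
by some integer $r>1$. Then $U\subset Y$ satisfies $(*)$, and so every atlas
of $X$ is quasi-affine over $B$.

(3) Suppose that $A^+(p)$ has dimension at least 2, and that every
$G$-invariant closed subset of pure codimension 1 in $Y$ is a union of fibers
of $q$. Then the coarse moduli space of $X$ is not a scheme.
\end{lemma}

{\bf Proof. }(1) Neither $p$ nor $p'$ lies in $U$. So all stabilizer groups
in $U$ are finite, and $X$ is a smooth Deligne-Mumford stack.

Let $Y_+=Y-(A^-(p)\cup A^-(p'))$ and $Y_-=Y-(A^+(p)\cup A^+(p'))$. These are
the two sides of the usual variation of the quotient by $G_m$
(\cite{Thaddeus}, section 1), and both $[Y_+/G_m]$ and $[Y_-/G_m]$ are proper
over $\widetilde{B}$. Indeed, with $R$ as above, $Y_+\cap \Spec R$ is the
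union of the open subsets $\Spec R[1/h]$ for $h$ homogeneous of degree $d>0$.
We have
$$[\Spec R[1/h]\, /\, G_m]=[\Spec (R/(h-1))\, /\, \mu_d].$$
This stack is proper over $\Spec R[1/h]_0$. These affine schemes glue to
$\Proj \oplus_{d\geq 0}R_d$, which is projective over $\Spec R_0$. The
argument for $Y_-$ is the same.

Now $U$ coincides with $Y_+$ over $\widetilde{B}-q(p')$ and with $Y_-$ over
$\widetilde{B}-q(p)$. So $[U/G_m]$ is proper over $\widetilde{B}$, hence over
$B$. In particular, $G_m$ acts properly on $U$. So does $G$, since $G_m$ has
finite index in $G$. Thus $X$ is separated. Since $[U/G_m]$ maps onto $X$,
it follows that $X$ is proper over $B$.

(2) A nontrivial one-parameter subgroup of $G$ has image $G_m$, and any limit
under it is $p$ or $p'$. So a point $u\in U$ which has such a limit
lies in $A^+(p)$ or $A^-(p')$. The normal subgroup $\mu_r$ of $G$ acts
trivially on $A^+(p)$, by the assumption on the weights. Hence it also acts
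trivially on the translate $A^-(p')$. This proves $(*)$, and
Theorem \ref{criterion} applies.

(3) Let $M$ be the coarse moduli space of $X$, and let $F\subset M$ be the
image of $A^+(p)-p\subset U$. Then $F$ is the image of the weighted projective
space $(A^+(p)-p)/G_m$, which has positive dimension, under a morphism with
finite fibers. So $F$ is not contained in any affine open subset of $M$.

Suppose that some point of $F$, the image of $u\in A^+(p)-p$, has an affine
open neighborhood $M_0$. Let $U_0\subset U$ be the inverse image of $M_0$.
Since $M$ is separated, the inclusion $M_0\arrow M$ is affine, and hence so
is $U_0\arrow U$. It follows that $U-U_0$ is empty or has pure codimension 1
(\cite{EGA}, 21.12.7). Its closure $D$ in $Y$ is $G$-invariant, so $D$ is a
union of fibers of $q$. Since $u$ is not in $D$, and $A^+(p)$ lies in the
fiber through $u$, the subset $D$ is disjoint from $A^+(p)$. That means that
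$F\subset M_0$, a contradiction. So no point of $F$ has an affine
neighborhood in $M$. \qed

\section{Grassmannians: proof of Theorem \ref{main}}
\label{examples}

Let $k\geq 2$, and let $G_m$ act diagonally on $\C^{2k}$ with distinct
weights $a_1,\ldots,a_{2k}$. Let $P$ be the Grassmannian of $k$-dimensional
subspaces $S\subset \C^{2k}$. Define an involution of $P$ by
$\sigma(S)=S^{\perp}$, using the standard symmetric bilinear form. Since
$(tS)^{\perp}=t^{-1}S^{\perp}$ for $t\in G_m$, we have an action of
$$G=G_m\rtimes\langle\sigma\rangle\cong O(2)$$
on $P$. The anticanonical bundle $L$ of $P$ is ample and is
$G$-linearized in a natural way. Let $Y\subset P$ be the semistable locus
for $G_m$ with respect to $L$. It is $G$-invariant, and it has a projective
good quotient $q:Y\arrow\widetilde{B}$ by $G_m$. So (a) holds, with $B$
projective.

The fixed points of $G_m$ in $P$ are the coordinate subspaces $p_I$, for
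subsets $I\subset\{1,\ldots,2k\}$ of order $k$. The involution $\sigma$ takes
$I$ to its complement. The weights of the tangent space at $p_I$ are
$$a_j-a_i\qquad (i\in I,\ j\notin I).$$
A fixed point is semistable exactly when $G_m$ acts trivially on the fiber of
$L$ at that point, that is, when these weights add up to zero. That is the
condition
$$\sum_{i\in I}a_i=\sum_{j\notin I}a_j.$$
So (b) holds if there is exactly one way to divide the numbers $a_i$ into two
sets of order $k$ with the same sum. Assume that this is the case.

We now check the condition on divisors in Lemma \ref{two} (3). Let $D\subset Y$
be a nonempty $G$-invariant closed subset of pure codimension 1. Since the
Picard group of $P$ is $\Z$, some multiple of the reduced closure of $D$ is the
divisor of a section $s\in H^0(P,L^{\otimes m})$, with $m>0$. The line spanned
by $s$ is preserved by $G$. Every character of $G$ is trivial on $G_m$, and so
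$s$ is $G_m$-invariant. The zero set in $Y$ of an invariant section is the
inverse image of a closed subset of
$\widetilde{B}=\Proj\oplus_m H^0(P,L^{\otimes m})^{G_m}$. So $D$ is a union of
fibers of $q$.

The resulting stack $X=[U/G]$ has dimension $k^2-1$. To find its generic
stabilizer, note that an element $t\sigma$ of $G$ takes a subspace to its
orthogonal complement with respect to some nondegenerate diagonal form.
So its fixed points are the maximal isotropic subspaces for that form,
which make up a subset of dimension $k(k-1)/2$. As $t$ varies, these points
fill out a subset of dimension at most $k(k-1)/2+1<k^2$. So the generic
stabilizer lies in $G_m$. It is the kernel $\mu_d$ of the action of $G_m$ on
$P$, where $d$ is the greatest common divisor of the differences $a_j-a_i$.

It remains to choose the weights.

{\bf Example 1. }Let $k=2$, with weights $0,2,4,6$. The only division into
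two pairs with the same sum is $\{0,6\}$, $\{2,4\}$. Let $p$ correspond to
$\{0,6\}$. The weights of $T_pY$ are
$$2,\ 4,\ -2,\ -4.$$
There are two positive weights, and both are even. By Lemma \ref{two}, $X$ is
a smooth proper Deligne-Mumford stack of dimension 3 whose coarse moduli
space is not a scheme. Every atlas of $X$ is quasi-affine over the projective
variety $B$, and hence is quasi-projective. The generic stabilizer is $\mu_2$.

{\bf Example 2. }Let $k=3$, with weights $-6,0,2,4,5,7$. Their sum is 12.
A triple which contains $-6$ has sum 6 only if its other members are 5 and 7.
So the only division into two triples with the same sum is $\{-6,5,7\}$,
$\{0,2,4\}$. Let $p$ correspond to $\{-6,5,7\}$. The weights of $T_pY$ are
$$6,\ 8,\ 10,\ -5,\ -3,\ -1,\ -7,\ -5,\ -3.$$
There are three positive weights, and they are all even. So Lemma \ref{two}
gives the same conclusions as in Example 1, now for a stack of dimension 8.
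Here $d=1$, and so $X$ is an orbifold.

To get higher dimensions, replace $Y$, $U$ and $B$ by their products with
$\P^m$, on which $G$ acts trivially. Condition $(*)$ still holds. By Theorem
\ref{criterion}, every atlas of $X\times\P^m$ is quasi-affine over
$B\times\P^m$, hence quasi-projective. The coarse moduli space $M\times\P^m$
is not a scheme, because it contains $M$ as a closed subspace.
Theorem \ref{main} is proved. \qed

The next example is the one promised in the introduction. It has a smooth
coarse moduli space.

{\bf Example 3. }Let $N$ be the normalizer of the diagonal torus $G_m$ in
$SL(2)$. Let $Y$ be the smooth affine quadric of dimension 4 which consists of
the pairs $(g,z)$, with $g$ a $2\times 2$ matrix and $z\in\C$, such that
$$\det g=1-z^2.$$
Let $N$ act on $g$ by left multiplication and on $z$ through
$N/G_m=\{\pm 1\}$. Write $x$ and $y$ for the two rows of $g$; they have weights
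$1$ and $-1$. The fixed points of $G_m$ are $p=(0,1)$ and $p'=(0,-1)$. So (a)
and (b) hold, with $B$ affine, and
$$U=Y-\big(\{x=0,\ z=1\}\cup\{y=0,\ z=-1\}\big).$$
All stabilizers of $N$ in $U$ are trivial. This is clear if $\det g\neq 0$.
Otherwise $z=\pm 1$, so the stabilizer lies in $G_m$, and it is trivial because
$g\neq 0$. By Lemma \ref{two} (1), $M=U/N$ is a smooth separated algebraic
space of dimension 3.

The variety $Y$ is the complement of a smooth hyperplane section in a smooth
projective quadric of dimension 4. So its Picard group is zero and its units are
constant. Therefore an $N$-invariant divisor is the zero set of a function on
which $N$ acts by a character, and such a function is $G_m$-invariant.
By Lemma \ref{two} (3), $M$ is not a scheme.

The group $N$ is generated by $G_m$ and an element $w$ with $w^2=-1$ which
acts on $G_m$ by inversion. Since $(-1)^3=-1$, there is a surjective
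homomorphism $N\arrow N$ with $w\mapsto w$ and $t\mapsto t^3$ on $G_m$. Its
kernel is $\mu_3$. Let $G=N$ act on $Y$ through this homomorphism. Then
$X=[U/G]$ is a gerbe over $M$ with stabilizer group $\mu_3$ at every point.
By Lemma \ref{two} (2), every atlas of $X$ is a quasi-affine scheme.

{\bf Example 4. }Even when the coarse moduli space is a scheme, the atlases
do not detect whether it is quasi-projective. Let $M$ be any smooth complete
toric variety; it need not be projective (\cite{Oda}, section 2.3). By Cox,
$M=U/T$ for an open subset $U$ of an affine space $Y$ and a torus $T$ which
acts linearly on $Y$ and freely on $U$ \cite{Cox}. Let $T$ act instead through
the homomorphism $t\mapsto t^2$. The quotient stack is a gerbe over $M$.
Every 1-dimensional subtorus of $T$ contains an element of order 2, which now
acts trivially. So $(*)$ holds, and every atlas of this gerbe is
quasi-affine by Theorem \ref{criterion}.

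\section{Proof of Proposition \ref{finite}}

Let $X$ be a normal separated Deligne-Mumford stack with coarse moduli space
$M$. We can assume that $X$ is connected. An algebraic space which is finite
over $X$ is proper and quasi-finite over $M$, hence finite over $M$. So it is
a scheme if $M$ is.

Conversely, suppose that every algebraic space with a finite surjective
morphism to $X$ is a scheme. It suffices to show that every closed point $x$
of $M$ has an open neighborhood which is a scheme. We first construct a
finite cover of $X$ by an algebraic space with only one point over $x$.

There is a finite surjective morphism $f:Z\arrow X$ from a scheme $Z$
(\cite{LMB}, Theorem 16.6). The reduced closed substack of $X$ over $x$ is the
classifying stack $B\Gamma$ of a finite group. Let $S\subset Z$ be its reduced
inverse image, a nonempty finite set of $\C$-points. All morphisms
$\Spec\C\arrow B\Gamma$ are isomorphic, and so we can choose a factorization
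$$S\arrow\Spec\C\arrow B\Gamma\subset X.$$
Let $\B$ be the direct image on $X$ of the structure sheaf of $\Spec \C$. The
factorization makes $\B$ a subalgebra of $f_*O_S$. Let $\A\subset f_*O_Z$ be
the inverse image of $\B$ under the surjection $f_*O_Z\arrow f_*O_S$. Then
$\A$ is a coherent sheaf of $O_X$-algebras. Let $Z'=\Spec_X\A$, a stack with a
finite surjective morphism to $X$.

The morphism $Z\arrow Z'$ is finite and surjective, and it is an isomorphism
over $X-B\Gamma$. It maps $S$ onto the closed substack
$\Spec_X\B=\Spec\C$ of $Z'$. So $Z'$ has exactly one point $z$ over $x$, and all
its stabilizer groups are trivial. Thus $Z'$ is an algebraic space, and by our
assumption it is a scheme.

Choose an affine open neighborhood $V$ of $z$. The image of $Z'-V$ in $M$ is
closed and does not contain $x$. Let $M_1$ be its complement. The inverse
image $V_1$ of $M_1$ in $Z'$ is open in $V$. So $V_1$ is quasi-affine, and it is
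finite and surjective over the normal irreducible algebraic space $M_1$.

Take an irreducible component of $V_1$ which dominates $M_1$, and let $V_2$ be
its normalization in a Galois closure of its function field over that of $M_1$.
Then $V_2$ is finite over $V_1$, hence quasi-affine. It is also the
normalization of $M_1$ in that field. So the Galois group $H$ acts on $V_2$, and
the coarse quotient $V_2/H$ is $M_1$, since $M_1$ is normal. Finally, the
coarse quotient of a quasi-affine scheme by a finite group is a
quasi-affine scheme (see \cite{Totaro}, section 5). Indeed, each $H$-orbit lies in
an affine open subset $\{h\neq 0\}$ with $h\in O(V_2)$. The product of the
translates of $h$ then defines an invariant affine neighborhood of the orbit.
So $M_1$ is a scheme, and Proposition \ref{finite} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BB} A.~Bia\l ynicki-Birula. Some theorems on actions of algebraic
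groups. {\it Ann.\ Math.\ }{\bf 98} (1973), 480--497.

\bibitem{BBS} A.~Bia\l ynicki-Birula and A.~Sommese. Quotients by $\C^*$ and
$SL(2,\C)$ actions. {\it Trans.\ Amer.\ Math.\ Soc.\ }{\bf 279} (1983),
773--800.

\bibitem{BBSw} A.~Bia\l ynicki-Birula and J.~\'Swi\c{e}cicka. On complete orbit
spaces of $SL(2)$ actions, II. {\it Colloq.\ Math.\ }{\bf 63} (1992), 9--20.

\bibitem{Birkes} D.~Birkes. Orbits of linear algebraic groups.
{\it Ann.\ Math.\ }{\bf 93} (1971), 459--475.

\bibitem{CLO} B.~Conrad, M.~Lieblich, and M.~Olsson. Nagata compactification
for algebraic spaces. {\it J.\ Inst.\ Math.\ Jussieu} {\bf 11} (2012),
747--814.

\bibitem{Cox} D.~Cox. The homogeneous coordinate ring of a toric variety.
{\it J.\ Alg.\ Geom.\ }{\bf 4} (1995), 17--50.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
quatri\`eme partie. {\it Publ.\ Math.\ IHES} {\bf 32} (1967).

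\bibitem{KM} S.~Keel and S.~Mori. Quotients by groupoids.
{\it Ann.\ Math.\ }{\bf 145} (1997), 193--213.

\bibitem{Knutson} D.~Knutson. {\it Algebraic spaces.} Lecture Notes in
Mathematics 203, Springer (1971).

\bibitem{Kollar} J.~Koll\'ar. Projectivity of complete moduli.
{\it J.\ Diff.\ Geom.\ }{\bf 32} (1990), 235--268.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly. {\it Champs alg\'ebriques.}
Springer (2000).

\bibitem{Luna} D.~Luna. Slices \'etales. {\it M\'em.\ Soc.\ Math.\ France}
{\bf 33} (1973), 81--105.

\bibitem{MO} MathOverflow. Coarse moduli spaces of stacks for which every
atlas is a scheme. Question posted in 2014; no.~184 in the UQ collection of
unsolved questions, {\tt uq.stanford.edu/question/184}.

\bibitem{GIT} D.~Mumford, J.~Fogarty, and F.~Kirwan. {\it Geometric invariant
theory,} third edition. Springer (1994).

\bibitem{Oda} T.~Oda. {\it Convex bodies and algebraic geometry.}
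Springer (1988).

\bibitem{Stacks} The Stacks Project authors. {\it The Stacks Project.}
{\tt stacks.math.columbia.edu}.

\bibitem{Thaddeus} M.~Thaddeus. Geometric invariant theory and flips.
{\it J.\ Amer.\ Math.\ Soc.\ }{\bf 9} (1996), 691--723.

\bibitem{Totaro} B.~Totaro. The resolution property for schemes and stacks.
{\it J.\ Reine Angew.\ Math.\ }{\bf 577} (2004), 1--22.

\end{thebibliography}

\end{document}
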